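# A short proof of Keir's global existence theorem for quasilinear wave systems with bounded, stable asymptotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keir proved small-data global existence for quasilinear wave systems in 3+1 dimensions whose asymptotic system is stably bounded. His proof modifies his earlier book-length argument. We give a direct proof using one multiplier, four transport equations and the div–curl estimate on the round sphere. It covers solution-dependent metrics, slowly decaying backgrounds, source terms and non-compactly supported characteristic data, with eight commutations.

## 1. Introduction

### 1.1 Previous work and what is new

Asymptotic systems are due to Hörmander [6], and the weak null condition to Lindblad and Rodnianski [12]. Alinhac [1] and Lindblad [11] treated scalar quasilinear equations. Katayama, Matoba and Sunagawa [7] gave a short proof for semilinear systems with compactly supported data whose asymptotic system conserves a positive quadratic form.

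Keir [9, Theorem 2.2] assumes only stable boundedness and allows quasilinear systems. He changes two steps of [8] and relies on all the rest of that work. I know of no other proof. The recent works [5, 13] concern special tensorial systems and the Einstein equations.

What is new here is the proof, which uses no estimate from [8] or [9]. There are three simplifications.

1. We write the null cones as graphs over $\mathbb R^3$. The identity (6) below then replaces the null-frame calculus and the null structure equations.
2. One multiplier gives energy decay, local energy decay and the $r^p$ estimate together.
3. The bootstrap concerns $\phi$ alone. The geometry is recovered on each cone by ODE inequalities.

Several ingredients are borrowed. The multiplier combines Morawetz's weight, the $r^p$ weight of Dafermos and Rodnianski [4], and Keir's degenerate weight [8]. The good sign obtained by commuting with $r\partial_r$ is familiar from [15]. The renormalisation (13) is that of Klainerman–Rodnianski [10] and Christodoulou [3]. Combining an ODE bound with slowly deteriorating energies follows [7, 11].

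### 1.2 The theorem

Write $r=|x|$, $\omega=x/r$, $\rho=1+r$ and $T=\partial_t$. The unknown $\phi$ is vector valued, and all given functions are smooth. The metric is
$$g=m+k(t,x)+h^{(1)}(\phi),\qquad h^{(1)}(0)=0,$$
where $m$ is the Minkowski metric.

Scale Keir's radius $r_0$ to $1$. Put $u=t-1$ for $r\le1$, and continue $u$ to $r\ge1$ as the outgoing solution of $g^{-1}(du,du)=0$. Let $\Sigma_u$ be its level sets and $\tau=1+u$. The system is
$$\Box_g\phi+\zeta_0\varpi\,\underline L\phi=f+F^{(1)}(\partial\phi,\partial\phi)+F^{(2)}(\phi,\partial\phi).\tag{1}$$

The left side is Keir's reduced wave operator. If $\hat L$ is the null generator of $\Sigma_u$ with $\hat Lr=1$, then $\nabla_{\hat L}\hat L=\varpi\hat L$. The field $\underline L$ is the other null normal to the spheres of constant $(u,r)$, with $g(\hat L,\underline L)=-2$. These objects exist only for $r\ge1$, so we insert any cutoff $\zeta_0(r)$ that vanishes near $\{r\le1\}$ and equals $1$ for large $r$.

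The term $F^{(1)}$ is quadratic. The term $F^{(2)}$ vanishes to third order, and $F^{(2)}(\phi,0)=O(|\phi|^4)$.

Let $Q_\omega(\Phi)$ be the value of $-\frac12F^{(1)}$ at $\partial\phi=(1,-\omega)\otimes\Phi$. We need only this consequence of Keir's Condition 2.1.

**(BS)** There are $\epsilon_0,\delta_0,M_0>0$ such that, for every $\omega$ and every interval $[0,s_*]$, the bounds $|\Phi(0)|\le\epsilon_0$ and $|\dot\Phi-Q_\omega(\Phi)|\le\epsilon_0e^{-\delta_0s}$ imply $|\Phi|\le M_0$.

For $r\ge1$, use $(u,x)$ as coordinates. Let $D_i$ be the derivative in $x^i$ at fixed $u$, and set
$$p=Dt,\qquad \nu=(1,-p),\qquad L=-g^{ai}\nu_aD_i,\qquad S=x\cdot D,\qquad \Omega=x\times D.$$
Thus $D_i=\partial_i+p_iT$. The letter $Y$ denotes $S$ or an $\Omega_i$, and $Z$ denotes $T$ or a $Y$. Put $|w|_n^2=\sum_{|J|\le n}|Z^Jw|^2$, summed over all words $J$.

For $r<1$, put $D_i=\partial_i$, $L=\partial_t+\partial_r$ and $|w|_n=|\partial^{\le n}w|$. Fix a cutoff $\zeta(r)$ equal to $0$ for $r\le2$ and to $1$ for $r\ge3$.

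Data on $\Sigma_0$ are smooth and compatible: they are the jets of functions $(\phi,u)$ that solve the equations to infinite order on $\Sigma_0$. As in [9], hypotheses involving $u$ are assumed wherever the solution has been constructed.

**Theorem.** *Assume (BS). Let $N\ge8$, $\kappa>0$, $0<\beta<\frac12$, $0<\gamma\le\min(\beta,\frac15)$ and $0<10^{N+2}\delta\le\min(\gamma,1-2\beta)$. Put $q=1-3\cdot10^{N+1}\delta$. Let $\sigma\ge0$ and $\epsilon>0$ be sufficiently small, and suppose that*
$$\rho^{1/4}|k|_N+\rho|\partial k|\le\epsilon,\qquad |k|_{N+1}+\rho|\partial k|_N+\rho\tau^\gamma|Tk|_1\le\epsilon\rho^\sigma,\tag{H1}$$
$$\begin{gathered}|f|\le\epsilon\rho^{-2-\kappa}\tau^{-\beta},\qquad |f|_{N-4}\le\epsilon\rho^{-2+\sigma}\tau^{-\beta},\\ \int(\tau\rho)^{1-\delta}\big(|f|_{N-1}^2+|\partial^{\le N}f|^2\big)\,dt\,dx\le\epsilon^2.\end{gathered}\tag{H2}$$
*Suppose also that every $w=\partial^I\phi$ with $|I|\le N$, and every $w=\zeta Z^J\phi$ with $|J|\le N-1$, satisfies*
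$$\int_{\Sigma_0}\Big(\rho^{-\delta}|Dw|^2+\rho^{1-\delta}\big(|Lw|^2+\rho^{-2}|w|^2\big)\Big)dx\le\epsilon^2.\tag{H3}$$
*Then (1) has a unique smooth solution on the whole future of $\Sigma_0$. With $\Lambda=\rho^{\sigma+C\epsilon}\log(2+\rho)$, it satisfies*
$$|\partial\phi|\lesssim\epsilon\rho^{-1}\tau^{-\beta},\qquad |\partial\phi|_{N-4}\lesssim\epsilon\Lambda^C\rho^{-1}\tau^{-\beta},\tag{2}$$
$$|\phi|_{N-3}\lesssim\epsilon\rho^{-1/2}(\tau+r)^{-q/2}.\tag{3}$$
*For the same functions $w$,*
$$\begin{aligned}&\sup_u\int_{\Sigma_u}\Big(\tau^q\rho^{q-1}|Dw|^2+(\tau+r)^qr^{-2}|L(rw)|^2\Big)dx\\&\quad+\int\Big(\tau^q\rho^{q-1}|\partial w|^2+(\tau+r)^q\big(|Dw|^2+r^{-2}|w|^2\big)\Big)\frac{dt\,dx}\rho\lesssim\epsilon^2.\end{aligned}\tag{4}$$

### 1.3 Comparison with the printed statement

In the notation of [9], $k=h^{(0)}$, $f=F^{(0)}$ and $N=N_1+4\le N_2$. Our $\sigma,\delta,\gamma$ play the roles of his $C_{(N)}\epsilon$, $C_{(N)}\delta$ and $C^*\delta$. His bound on $\partial h^{(1)}$, applied to constant fields, excludes explicit dependence of $h^{(1)}$ on $(t,x)$.

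We express smallness using the fields $Z$ and rectangular components, in place of his covariant operators $\mathscr Y$. The two families span the same directions with the same weights. The transition coefficients are smooth functions of $(\omega,1/r,g,p)$. We read his first $L^2$ hypothesis on $f$ as an integral over the future of a leaf, since as printed it forces $f=0$.

Three conditions that the printed statement needs are made explicit.

* **Derivatives of $k$.** The bounds on $k$ must extend to the order of the energy estimates. They are printed only up to $N_1$.
* **The exponent $\kappa>0$.** The proof in [9] uses it when it asserts that the ODE forcing decays exponentially. Without it, (2) fails already for $\Box\phi=f$: a source equal to $r^{-2}f_0(t-r)$ for large $r$ makes $rT\phi$ grow like $\log r$.
* **No pure $\phi^3$ term.** Such a term causes blow-up for slowly decaying data (compare [2]). For tiny $\theta>0$, the data class admits small multiples of the free wave $r^{-1}((1+t+r)^\theta-(1+t-r)^\theta)\gtrsim t^{\theta-1}$. Starting from this size, $y''=y^3$ blows up in time $O(t^{1-\theta})\ll t$.

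The last sentence of Keir's theorem refers to the lists of estimates in two chapters of [8]. Our quantitative conclusions are (2)–(4), and I do not reproduce those lists item by item. In particular, (4) loses $\rho^{O(\delta)}$ where his weights lose $\rho^{O(\epsilon)}$, and at order $N$ it uses rectangular derivatives.

## 2. Identities

In this section $r\ge1$. Put
$$h=(\phi,k),\qquad \psi=r\phi,\qquad \Phi=rT\phi,\qquad \Psi=rTk,\qquad \pi=p-\omega,\qquad \mu=e^\lambda=\partial_ut,$$
$$\Delta_g=g^{ij}D_iD_j,\qquad \chi=\Delta_gt,\qquad \xi=r\chi-2,\qquad \mathsf d=(h,Zh,\pi,r\phi^2,r^2\phi^3).$$
Powers of $\phi$ are tensor powers. The symbol $\mathcal O(\cdots)$ denotes a polynomial without constant term in its arguments. Its coefficients are smooth functions of $(\omega,1/r,h,\pi)$, and also of $\partial\phi$ in terms coming from $F^{(2)}$. Identities containing $\mathcal O$ may be differentiated.

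**The wave operator.** We have $T=\mu^{-1}\partial_u$, $du=\nu/\mu$, $Tp=D\lambda$ and $[T,Y]=(Y\lambda)T$. With $D_0=0$ we have $\partial_a=D_a+\nu_aT$. Hence
$$\partial_a\partial_b=D_a\partial_b+\nu_a\partial_bT=D_aD_b+(\nu_aD_b+\nu_bD_a)T+\nu_a\nu_bT^2+(D_a\nu_b)T.\tag{5}$$
Since $g^{ab}\nu_a\nu_b=0$,
$$P:=g^{ab}\partial_a\partial_b=\Delta_g-2LT-\chi T.\tag{6}$$

**The nonlinearity.** Write (1) as $P\phi=F$. Let $\Pi$ be the Euclidean projection onto $\omega^\perp$. We have $\Box_g=P-g^{ab}\Gamma^c_{ab}\partial_c$. The identity $\hat L\hat Lr=0$ gives
$$\varpi=\omega_i\Gamma^i_{ab}\hat L^a\hat L^b-r^{-1}|\Pi\hat L|^2.$$

Substitute $r\partial h=\nu\otimes(\Phi,\Psi)+\mathcal O(Yh)$, and put $G=(Tg_{ab})\hat L^a\hat L^b$. At $h=\pi=0$, the part of $(\Box_g-P)\phi$ with two $T$ derivatives is $-G\,T\phi$. The corresponding part of $\varpi\underline L\phi$ is $\frac12G\cdot2T\phi$. These cancel where $\zeta_0=1$.

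Moreover, $F^{(2)}$ is a smooth combination of $(\partial\phi)^3$, $\phi(\partial\phi)^2$, $\phi^2\partial\phi$ and $\phi^4$. Therefore
$$r^2F=r^2f+\mathcal O(r\partial h,h,\pi,r\phi^2,r^2\phi^3)\cdot(r\partial\phi,\phi).\tag{7}$$
When $\mathsf d,\Phi,\Psi$ are small, we also have
$$|r^2F+2Q_\omega(\Phi)|\lesssim|r^2f|+|\phi|_1+\big(|\mathsf d|+r^{-1}|\Phi|+r^{-1}|\Psi|\big)|\Phi|.\tag{8}$$

**Transport equations.** Put $\mathcal L=rL/(Lr)=S+e_i\Omega_i$, where $e_i=\mathcal O(h,\pi)$. Differentiating the eikonal equation gives
$$2Lp_i=-(D_ig^{ab})\nu_a\nu_b,\qquad 2L\lambda=-(Tg^{ab})\nu_a\nu_b.$$
The eikonal equation itself gives $2\omega\cdot\pi=-|\pi|^2+\mathcal O(h)$. Also $rL\omega=\Pi\pi+\mathcal O(h)$. With (6), these yield
$$\mathcal L\pi+\pi=\mathcal O(h,Yh)+\mathcal O(\pi)\pi,\tag{9}$$
$$\mathcal L\lambda=\mathcal O(\Phi,\Psi),\tag{10}$$
$$2rL\Phi+(\xi+2-2Lr)\Phi=r^2\Delta_g\phi-r^2F.\tag{11}$$
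Taking divergence and curl with respect to $D$, we also have
$$\operatorname{curl}\pi=0,\qquad (r\operatorname{div}\pi-\xi,\ S\pi)=\mathcal O(\mathsf d)+\mathcal O(\mathsf d)Y\pi.\tag{12}$$

Apply $g^{ij}D_j$ to the equation for $Lp_i$. This gives
$$2L\chi+2g^{ij}g^{lm}D_ip_lD_jp_m=-(\Delta_gg^{ab})\nu_a\nu_b+\mathcal O(Dh)Dp.$$
Insert $rDp=\Pi+rD\pi$ and use (12):
$$rL\xi+\xi=-\tfrac12c\cdot r^2\Delta_g\phi+\mathcal O(\mathsf d,Y^2k)+\mathcal O(\mathsf d,Y\pi)Y\pi,\qquad c=(\partial_\phi g^{ab})\nu_a\nu_b.$$
Now eliminate $\Delta_g\phi$ by (11). Since $rLc=\mathcal O(\mathsf d)$, the quantity $\vartheta=\xi+c\cdot\Phi$ satisfies
$$\mathcal L\vartheta+\vartheta=\mathcal O(\mathsf d,Y^2k,\Phi,r^2F)+\mathcal O(\Phi)\xi+\mathcal O(\mathsf d,Y\pi)Y\pi.\tag{13}$$
No second derivative of $\phi$ remains.

We commute these equations using
$$[Y,\mathcal L]=\mathcal O(\mathsf d,Y\pi)\Omega,\qquad [T,\mathcal L]=(Te_i)\Omega_i+\mathcal O(\Phi,\Psi)T.\tag{14}$$

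## 3. The bootstrap and pointwise bounds

We work on the compact region
$$M_V=\{u\ge0,\ u+\tfrac12\log^+r\le V\}.$$
Let $\eta=C_0\epsilon$, with $C_0$ chosen in Section 7. Assume that a smooth solution on $M_V$ satisfies
$$\|\partial^{\le N+1}\phi\|_{L^2(\Sigma_u\cap\{r\le1\})}\le\eta\tau^{-q/2},\tag{B1}$$
$$|\phi|_{N-2}\le\eta r^{-1/4}\tau^{-q/2}\quad\text{for }r\ge1,\tag{B2}$$
$$\big\|\zeta|\phi|_{N-1}\big\|_{L^2(S^2)}\le\eta r^{-1/2}(\tau+r)^{-q/2}.\tag{B3}$$
Here $L^2(S^2)$ refers to $d\omega$ at fixed $(u,r)$. Note that $q\ge\max(2\beta,0.9)$.

Until Section 7, constants do not depend on $C_0$, $\sigma$ or $V$. Take $\Lambda=\rho^{\sigma+\eta}\log(2+\rho)$. Only finitely many powers $\Lambda^C$ occur, so we may assume $\Lambda^C\lesssim\rho^{\delta^2}$.

At $r=1$ we have $t=u+1$, and the eikonal equation determines the radial derivatives of $t$. So the derivatives of $t-u-r$ of order $j+1$ at $r=1$ are $\mathcal O(\partial^{\le j}h)$, with at most $j$ derivatives in each monomial. By (B1), Sobolev's inequality and the trace inequality,
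$$|\pi|_{N-3}+|\lambda|_{N-4}+\big\||\pi|_N+|\lambda|_{N-1}+|\vartheta|_{N-1}\big\|_{L^2(S^2)}\lesssim\eta\quad\text{at }r=1.\tag{15}$$
This trace is the reason for using one more rectangular derivative than $Z$ derivatives.

**Lemma 1.** *Let $\kappa'>0$ and let $\varepsilon$ be small. If $|\Phi(0)|\le\varepsilon$ and $|\dot\Phi-Q_\omega(\Phi)|\le\varepsilon e^{-\kappa's}$, then $|\Phi|\le C(\kappa')\varepsilon$.*

*Proof.* Put $s_1=(2/\kappa')\log(1/\varepsilon)$ and $C_1=2+1/\kappa'$. Since $\varepsilon s_1\to0$, a continuity argument gives $|\Phi|\le C_1\varepsilon$ for $s\le s_1$.

Let $l=C_1\varepsilon/\epsilon_0$. The function $l^{-1}\Phi(s_1+s/l)$ has initial size at most $\epsilon_0$. Its forcing is at most $l^{-2}\varepsilon^3e^{-\kappa's/l}\le\epsilon_0e^{-\delta_0s}$. Apply (BS). ∎

Put $K=N-4$.

**Lemma 2.** *For $r\ge1$,*
$$|\mathsf d|_K+|\pi|_{K+1}\lesssim\eta r^{-1/5},\qquad |\Phi|\lesssim\eta\tau^{-\beta},\qquad |\Phi|_K\lesssim\eta\Lambda^C\tau^{-\beta},$$
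$$|S\lambda|\lesssim\eta,\qquad |Y\lambda|\lesssim\eta\Lambda^C\tau^{-\gamma},\qquad |\lambda|_K\lesssim\eta\Lambda^C.$$

*Proof.* The components of $\mathsf d$ other than $\pi$ are bounded by (H1), (B2), (B3) and Sobolev's inequality on $S^2$. Fix $u$ and argue by continuity in $r$, assuming
$$|\pi|_{K+1}\le\eta^{1/2}r^{-1/5},\qquad |\Phi|\le\eta^{1/2}\tau^{-\beta}.$$

Along an integral curve of $\mathcal L$ we have $\mathcal L=d/ds$, where $s=\log r$. The direction $\omega$ differs from its final value $\omega_*$ by $O(r^{-1/5})$. So (8) and (11) give
$$|\mathcal L\Phi-Q_{\omega_*}(\Phi)|\lesssim\eta\tau^{-\beta}r^{-\min(\kappa,1/5)}.$$
Lemma 1 gives $|\Phi|\lesssim\eta\tau^{-\beta}$. This is the only use of (BS).

Apply $Z^J$ to (11), with $|J|=n\le K$, and use (14). Every term contains a derivative of $\Phi$, $\phi$ or $f$, possibly of order zero. By induction on $n$,
$$|\mathcal LZ^J\Phi|\lesssim(\eta+\eta^{1/2}r^{-1/5})|\Phi|_n+\eta\Lambda^C\tau^{-\beta}.$$
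Gronwall's inequality gives the bound on $|\Phi|_n$.

For $n\le K+1$, the same induction applied to (9) gives
$$|(\mathcal L+1)Z^J\pi|\lesssim\eta^{1/2}|\pi|_n+\eta\Lambda^Cr^{-1/4}.$$
Hence $|\pi|_n\lesssim\eta\Lambda^Cr^{-1/4}$. Both temporary assumptions are improved.

Finally, (10) gives $|\mathcal L\lambda|\lesssim\eta$ and
$$|\mathcal LY\lambda|\lesssim\eta r^{-1/5}|Y\lambda|+\eta\Lambda^C\tau^{-\gamma}.$$
Inductively it also gives $|\mathcal LZ^J\lambda|\lesssim\eta|\lambda|_n+\eta\Lambda^C$ for $n\le K$. Integrate from $r=1$, where $\lambda=0$ and $S\lambda=\mathcal L\lambda$. The bound on $S\lambda$ follows from $S=\mathcal L-e_i\Omega_i$. ∎

Define $\mathsf e=\rho^{-\gamma}+\min(1,\rho^{\delta^2}\tau^{-\gamma})$. Then for $r\ge1$,
$$r|\partial h|+|\mathsf d|+|Z\pi|+|r^2F|\lesssim\eta\mathsf e,\qquad |Y\lambda|+|Z\Phi|\lesssim\eta r^\delta\mathsf e,\qquad \mu^{\pm1}\le r^{C\eta}.\tag{16}$$
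For $r<1$ we have $|h|_{N-1}\lesssim\eta$, and we set $\mu=1$.

The top of $M_V$ is spacelike. Indeed, for $r\ge1$ its conormal has square $-(Lr)/(\mu r)+g^{rr}/(4r^2)<0$.

## 4. One multiplier

Put $\alpha_n=10^{n+1}\delta$. For $\alpha\in\{\alpha_0,\dots,\alpha_N\}$, let $\ell=1-2\alpha+\alpha^2$ and
$$a=\rho^{-\alpha}+\tau^{1-3\alpha}\rho^{-2\alpha},\qquad b=\rho^\ell+\tau^{1-3\alpha}\rho^\alpha,$$
$$a^*=\rho^{-\alpha}+\tau^{1-3\alpha}\rho^{-2\alpha+2\alpha^2}\min(\rho,\tau)^{4\alpha}.$$
A subscript $n$ means $\alpha=\alpha_n$, and we define $a_{-1}$ by the same formula. Then
$$a\le a^*,\qquad \rho^{2\alpha}a\le b,\qquad \rho^{2\delta}a_n^*\lesssim a_{n-1},\qquad \mathsf e^2a^*\lesssim a.\tag{17}$$

The first two inequalities are immediate. The third follows from $\min(\rho,\tau)^{4\alpha}\le\tau^{2.7\alpha}\rho^{1.3\alpha}$. For the fourth, observe that
$$a^*/a\le1+\min\big(\rho^{5\alpha},\ \rho^{2\alpha^2}\tau^{4\alpha},\ \tau^{1+\alpha}\rho^{-\alpha+2\alpha^2}\big).$$
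This is bounded when $\rho\ge\tau^{2/\alpha}$. Otherwise it is $O(\min(\rho^{5\alpha},\tau^{8\alpha}))$, while $\rho^{2\delta^2}\le\tau^{4\alpha}$. Now use $\alpha\le\gamma/10$.

Let $dm=r^{-2}dt\,dx=\mu\,du\,dr\,d\omega$, and write
$$[G]_a^2=\int_{M_V}a|G|^2\rho^{-1}dm.$$
For a function $w$, put $v=rw$ and
$$E(u)=\int_{\Sigma_u\cap M_V}\big(a|Dv|^2+b|Lv|^2\big)dr\,d\omega,$$
$$\mathcal N_\alpha(w)^2=\sup_uE(u)+[Tv]_a^2+[Dv]_b^2+[v/r]_b^2.$$

**Lemma 3.** *Let $0\le j\le N$ and suppose that*
$$rPw=\frac jrLv+\frac{G_1+G_2}\rho.$$
*If $j>0$, assume that $w=0$ for $r\le2$. Then*
$$\mathcal N_\alpha(w)^2\lesssim E(0)+[G_1]_{a^*}^2+[G_2]_b^2.$$

*Proof.* First suppose that $g=m$ for $r\le\frac12$. Change $L$ by $O(\eta)$ on $\frac12\le r\le1$, by linear interpolation in $r$, so that it is continuous at $r=1$. Use the multiplier
$$X=aT+cL,\qquad c=A\tau^{1-3\alpha}(\rho^\alpha-1)+A^2(\rho^\ell-1),$$
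where the large constant $A$ is fixed before $\eta$.

*The identity.* Let $J_X=2(Xv)\nabla v-g^{-1}(dv,dv)X$, and take divergences with respect to $dm$. Then
$$\operatorname{div}J_X=2Xv\operatorname{div}\nabla v+B_X,\qquad B_X=-\big(\mathrm{Lie}_Xg^{-1}+(\operatorname{div}X)g^{-1}\big)(dv,dv).$$
Direct calculation gives
$$\operatorname{div}\nabla v=rPw+(\partial_ag^{ab})\partial_bv+r^{-2}(g^{ij}\Pi_{ij}-2g^{rr})v,$$
$$B_X=aB_T+cB_L+J_T(a)+J_L(c).$$
By (16), $\operatorname{div}\nabla v-rPw=O(\eta\mathsf e/\rho)(|\partial v|+|v|/r)$.

Write $v_1=Tv$, $v_2=Lv$ and $v_3=|\Omega v|/r$. Rectangular coordinates give $B_T=O(\eta/\rho)|\partial v|^2$. For $r\ge1$ we have
$$g^{-1}(dv,dv)=g^{ij}D_ivD_jv-2v_1v_2,\qquad [T,L]=(TL^i)D_i+(L\lambda)T,$$
$$rD_iL^j=\Pi_{ij}+O(\eta\mathsf e),\qquad r\operatorname{div}L=O(\eta\mathsf e),\qquad rTL^i=O(\eta r^\delta\mathsf e).$$
The last bound uses $Tp=D\lambda$. It follows that
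$$\begin{aligned}B_L&=2v_3^2/r+O(\eta/\rho)|Dv|^2+O(\eta\mathsf e/\rho)|v_2|\big(|v_1|+\rho^\delta|Dv|\big),\\ J_T(r)&=2v_1(v_2-v_1)+O(\eta)|\partial v|^2,\\ J_L(r)&=v_2^2-v_3^2+O(\eta)\big(|Dv|^2+v_2^2\big).\end{aligned}$$
These three formulas also hold for $r<1$, by the flat calculation.

For $r>1$ we have $-\mu J_T(u)=g^{ij}D_ivD_jv$ and $-\mu J_L(u)=2v_2^2$. Together with the usual energy density on the disc $r<1$, this shows that the flux through $\Sigma_u$ is comparable to $E(u)$. The flux through the top of $M_V$ is nonnegative. There is no contribution from $r=0$, where $v_1$ and $c$ vanish.

*Positivity.* Since $a_r<0$, the main terms of $B_X$ that contain no $u$ derivative of a weight are at least
$$|a_r|v_1^2+(c_r-|a_r|)v_2^2+(2c/r-c_r)v_3^2.$$
The function $c$ is concave in $r$ and vanishes at $r=0$, so $2c/r-c_r\ge c_r$. Also
$$|a_r|\approx a/\rho,\qquad c_r\gtrsim Ab/\rho+A^2\rho^{\ell-1}.$$
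For the $u$ derivatives of the weights, (16) gives
$$\mu^{-1}a_u\le\rho^{\ell-1},\qquad \mu^{-1}c_u\le A\rho^{\ell-1}+A\mu^{-1}\tau^{-1-\alpha^2}b.$$
To see the second bound, treat $\rho\le\tau$ and $\rho\ge\tau$ separately.

For large $A$, the terms with $\rho^{\ell-1}$ are absorbed. The remaining term contributes at most $C\int\tau^{-1-\alpha^2}E\,du$. For $r<1$, the terms with $a_u$ and $c_u$ are $O(\tau^{-1})a|\partial v|^2$. Young's inequality splits them into an absorbable term and $C\tau^{-2}a|\partial v|^2$, which is of the same kind.

*The right side.* The term containing $j$ contributes
$$-\frac{2j}r(av_1+cv_2)v_2\le\frac{ja^2}{2rc}v_1^2.$$
It is absorbed because $c\gtrsim Aa$ for $r\ge2$.

Cauchy–Schwarz against the positive bulk handles $G_2$ and the product $aG_1v_1$. It also handles $cG_1v_2$ where $\rho\le\tau$, since there $b\lesssim a^*$. Where $\rho\ge\tau$ we have $\mu\tau^{1+\alpha^2}b/\rho\lesssim a^*$, and so
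$$\rho^{-1}b|G_1v_2|\lesssim\mu^{-1}\tau^{-1-\alpha^2}bv_2^2+\rho^{-1}a^*G_1^2.$$

The errors containing $\mathsf e$ act as an additional $G_1$ of size $\eta\mathsf e(|v_1|+\rho^\delta|Dv|+|v|/r)$. By (17), its norm $[\,\cdot\,]_{a^*}$ is $O(\eta\mathcal N_\alpha)$. The other errors contribute $O(\eta\mathcal N_\alpha^2)$ directly.

Since $|S\lambda|\lesssim\eta$, the weight $\mu b/\rho$ decreases in $r$. Hardy's inequality from $r=0$ therefore gives $[v/r]_b\lesssim[Dv]_b$. Apply the divergence theorem on $M_V\cap\{u\le u_1\}$ and Gronwall's inequality in $u_1$. This proves the lemma when $g=m$ for $r\le\frac12$.

*The general case.* Use a cutoff to split off from $g^{-1}$ a term $H$, supported in $r\le1$ and $O(\eta)$ in $C^1$, so that the rest is flat for $r\le\frac12$. Put $\tilde Xw=r^{-1}X(rw)$. Both $X$ and $(Xr)/r$ are Lipschitz in rectangular coordinates. Hence
$$2H^{ab}\partial_a\partial_bw\,\tilde Xw=\partial_a\big(2H^{ab}\partial_bw\,\tilde Xw-X^aH(dw,dw)\big)+O(\eta a)\big(|\partial w|^2+|w|^2\big).$$
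The new bulk and boundary terms are $O(\eta\mathcal N_\alpha^2)$ by Hardy's inequality. ∎

The field $e_i\Omega_i$ has divergence $O(\eta r^{-1/5})$ on $S^2$, so the flow of $\mathcal L$ distorts $d\omega$ by a bounded factor. Integrate $Dv$ from $r=0$ to $r=1$, and then integrate $Lv$ along this flow. Since $b\gtrsim(\tau+r)^q$, Cauchy–Schwarz gives
$$\|w\|_{L^2(S^2)}\lesssim r^{-1/2}(\tau+r)^{-q/2}\mathcal N_\alpha(w)\qquad\text{for }r\ge1.\tag{18}$$

## 5. High derivatives of the geometry

In this section $r\ge1$. For $0\le n\le N-1$, define
$$\mathsf s_n=r^\delta|\phi|_{n+1}+|r^2f|_n+\sum_{|J|\le n+1,\ T\in J}|Z^J\psi|,$$
$$\mathsf g_n=\eta+\mathsf s_n+r^\delta|\mathsf d|_n+|\lambda|_n+|\xi|_n.$$
At the top order, define
$$\mathsf s_N=r|\partial^{N+1}\phi|+r^{1+\delta}|D\partial^N\phi|,\qquad \mathsf g_N=\mathsf s_N+|\partial^N\pi|.$$
Quantities with negative index are zero. Put $\mathcal S=\sum_{n\le N}[\mathsf s_n]_{a_n}$, with the integrals taken over $r\ge1$.

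We assign *order* $i$ to $Z^i\mathsf d$, $Z^i\lambda$, $Z^i\xi$ and $Z^i(r^2f)$, and to $Z^J\psi$ when $|J|=i+1$ and $T\in J$. The derivatives of $k$ and $r\partial k$ that occur are all $O(\epsilon\Lambda)$ by (H1), and we count them as order zero.

Lemma 2 and $[T,Y]=(Y\lambda)T$ give $\mathsf g_K\lesssim\eta\Lambda^C$. Every product below has total order at most $N+1\le2K+1$. So we have the following rule.

> In each product, at most one factor has order greater than $K$. All the other factors are $O(\eta\Lambda^C)$.

Write $\|w\|^2=\int_{S^2}|w|^2\mu\,d\omega$. For a function $R(u,r)$, write $\{R\}_a^2=\iint aR^2\rho^{-1}du\,dr$. Thus $\{\|w\|\}_a=[w]_a$.

**Lemma 4.** *For each $n\le N$ there is a function $R_n(u,r)\ge0$ such that*
$$\|\mathsf g_n\|\lesssim\eta\Lambda^C+R_n,\qquad \{R_n\}_{a_n}\lesssim\mathcal S.$$

*Proof.* Integration by parts on $S^2$ and $|\mathcal L\lambda|\lesssim\eta$ give, for any constant $\theta$,
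$$r\partial_r\|w\|\le(C\eta-\theta)\|w\|+\|(\mathcal L+\theta)w\|.\tag{19}$$
Let
$$\mathcal Hy(r)=\int_1^r(r/r')^{C\eta}y(r')\,\frac{dr'}{r'}.$$
Young's convolution inequality in $\log r$ shows that $\mathcal H$ is bounded for the norms $\{\cdot\}_{a_n}$ and $\{\cdot\}_{r^{2\delta}a_n}$.

For $n\le K$, take $R_n=0$. We continue by induction.

*The case $K<n\le N-1$.* Any $\mathbb R^3$-valued $w$ satisfies
$$\|\Omega w\|_{L^2(S^2)}\lesssim\big\||r\operatorname{div}w|+|r\operatorname{curl}w|+|Sw|+|w|\big\|_{L^2(S^2)}.$$
For the tangential part of $w$, this is the div–curl identity on the round sphere. The angular derivatives of the normal part are bounded pointwise by $|r\operatorname{curl}w|+|Sw|+|w|$.

Apply this to $w=Z^J\pi$ with $|J|\le n$. By (12), the integrand on the right is $O(\eta|Y\pi|_n+\Lambda^C\mathsf g_n)$. Absorb the first term and then insert the weight $\mu$. This gives
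$$\big\||Y\pi|_n\big\|\lesssim\Lambda^C\|\mathsf g_n\|.$$
Consequently, $n$ derivatives of the last term of (13) have norm
$$O\big(\eta r^{-1/5}\Lambda^C\|\mathsf g_n\|\big)=O\big(\eta\|\mathsf g_n\|\big).$$

Let $y_1,y_2,y_3$ be the norms $\|\cdot\|$ of $r^\delta|\pi|_n$, $|\lambda|_n$ and $|\vartheta|_n$. Put $W=\|\mathsf s_n\|+\Lambda^C\|\mathsf g_{n-1}\|$.

The components $r\phi^2$ and $r^2\phi^3$ of $\mathsf d$ contribute $O(W)$ to $\|\mathsf g_n\|$. This follows from (B3) for $r\ge3$ and from (B2) for $r\le3$. Since $\xi=\vartheta-c\cdot\Phi$, we obtain
$$\|\mathsf g_n\|\lesssim y_1+y_2+y_3+W.$$

Commute (9), (10) and (13) up to $n$ times. By (14), the commutator terms of order $n$ for $w\in\{\pi,\lambda,\vartheta\}$ are $O(\eta)Z^nw$ and $Z^n\pi\cdot Zw$. The weight $r^\delta$ on $\pi$ absorbs the loss in $|Zw|\lesssim\eta\Lambda^C$; for $w=\pi$ there is no such loss. Thus (19) gives
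$$\begin{aligned}r\partial_ry_1&\le-\tfrac12y_1+C\eta\|\mathsf g_n\|+CW,\\ r\partial_ry_2&\le C\eta\|\mathsf g_n\|+CW,\\ r\partial_ry_3&\le C_1y_1+C\eta\|\mathsf g_n\|+CW.\end{aligned}$$
So $y=2C_1y_1+y_2+y_3$ satisfies $r\partial_ry\le C\eta y+CW$. Also $y(1)\lesssim\eta$ by (15). By (17), we may take
$$R_n=(1+\mathcal H)\big(\|\mathsf s_n\|+\Lambda^CR_{n-1}\big).$$

*The case $n=N$.* Let $w_j$ be the list of all $r^{-j}Z^J\pi$, where $|J|=N$ and $J$ contains exactly $j$ letters $Y$. Put $w_{N+1}=0$. Since $\partial_a=D_a+\nu_aT$,
$$|\partial^N\pi|\lesssim\sum_j|w_j|+\Lambda^C\mathsf g_{N-1}.$$

Apply $r^{-j}Z^J$ to (9). In (14), only the term $(Te_i)\Omega_i$ changes the number of letters $Y$. It raises that number by one, and $|Te_i|\lesssim\eta\Lambda^C/r$.

For the source, write $D_i\phi=\partial_i\phi+p_iT\phi$ and expand $r^{-j}Z^J$ in rectangular derivatives. The terms with $N+1$ derivatives on $\phi$ recombine into $D_i\partial^N\phi$. Hence
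$$r^{-j}|Z^JY\phi|\lesssim r|D\partial^N\phi|+\eta|w_j|+\Lambda^C\mathsf g_{N-1}.$$
Now (19) gives
$$r\partial_r\|w_j\|\le-\tfrac12\|w_j\|+C\Lambda^C\big(\|w_{j+1}\|+r^{-\delta}\|\mathsf s_N\|+\|\mathsf g_{N-1}\|\big).$$
Integrate for $j=N,N-1,\dots,0$, using (15). By (17), we may take
$$R_N=\|\mathsf s_N\|+\Lambda^C(1+\mathcal H)^{N+1}\big(r^{-\delta}\|\mathsf s_N\|+R_{N-1}\big).\qquad∎$$

All nonlinear errors will be bounded by
$$\mathrm{Err}_n=\eta\mathsf e\,\mathsf s_n+\eta\Lambda^C\mathsf s_{n-1}+\min(\eta\mathsf e,\mathsf s_{n-4})\,\mathsf g_n+\Lambda^C\min(\eta,\mathsf s_{n-4})\,\mathsf g_{n-1}.$$
Sobolev's inequality on $S^2$ gives $\sup_{S^2}\mathsf s_{n-4}\lesssim\Lambda^C\|\mathsf s_{n-1}\|$. So Lemma 4 yields
$$\|\mathrm{Err}_n\|\lesssim\eta\mathsf e\big(\|\mathsf s_n\|+R_n\big)+\eta\Lambda^C\big(\|\mathsf s_{n-1}\|+R_{n-1}\big).$$
By (17),
$$[\mathrm{Err}_n]_{a_n^*}\lesssim\eta\mathcal S.\tag{20}$$

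## 6. Commuting the wave equation

Call the derivatives of $\phi$, $\psi$ and $r^2f$ that appear in the $\mathsf s_i$ *solution factors*. Consider a product of total order at most $n+1$, consisting of a chosen solution factor and at least one other factor.

If no factor has order $n$ or more, the product is $O(\mathrm{Err}_n)$. Indeed, if all the other factors have order at most $K$, the second term of $\mathrm{Err}_n$ bounds it. Otherwise one of them has order at least $K+1\ge5$. The solution factor then has order at most $\min(K,n-4)$, and the fourth term applies.

A product with a factor of order $n$ is $O(\mathrm{Err}_n)$ in either of two cases.

* **(i)** It is $O(\eta\mathsf e\,\mathsf s_n)$.
* **(ii)** It is $O(\min(\eta\mathsf e,\mathsf s_1)\mathsf g_n)$, and its chosen solution factor has order less than $n$.

In case (ii), use the second term of $\mathrm{Err}_n$ if $n\le K$, and the third term if $n>K$.

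Put $\mathcal Q=r^2Pr^{-1}$ and $\psi_J=Z^J\psi$.

**Lemma 5.** *Let $r\ge1$.*

*(a) If $|I|=n\le N$, then $r^2|P\partial^I\phi|\lesssim r^2|\partial^If|+\mathrm{Err}_n$.*

*(b) If $|J|=n\le N-1$ and $J$ contains $j$ letters $S$, then*
$$|\mathcal Q\psi_J-jL\psi_J|\lesssim\sum_{J'}r^{-1}|\Omega\psi_{J'}|+\mathsf s_{n-1}+|r^2f|_n+\mathrm{Err}_n.$$
*The sum is over words $J'$ of length $n$ with $j-1$ letters $S$.*

*(c) If $n\le N-1$, then*
$$\mathsf s_n\lesssim\mathsf s_{n-1}+|r^2f|_n+\mathrm{Err}_n+\begin{cases}|\partial^{\le n+1}\phi|,&r\le3,\\ \sum_{|J|=n}\big(|T\psi_J|+r^\delta|D\psi_J|+r^{\delta-1}|\psi_J|\big),&r\ge3.\end{cases}$$

*Proof.* (a) We have
$$P\partial^I\phi=\partial^IF-[\partial^I,g^{ab}]\partial_a\partial_b\phi.$$
Use (7). By $\partial_a=D_a+\nu_aT$, for $i\le N-1$ the quantity $r\partial^{i+1}\phi$ is a sum of solution factors multiplied by bounded functions and derivatives of $\pi$, with total order at most $i$. So the products that arise have total order at most $n$.

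Those with a factor of order $n$ have one of the forms
$$O(\eta\mathsf e)\,r\partial^{n+1}\phi,\qquad O(1)\,\partial^n(h,\pi,r\phi^2,r^2\phi^3)\cdot(r\partial\phi,\phi).$$
By (16), they fall under (i) or (ii). When $n=N$, note that $\partial^N(h,r\phi^2,r^2\phi^3)=O(\Lambda^C\mathsf g_{N-1})$, since $r\partial^N\phi$ has order $N-1$.

(b) Put
$$\mathcal A=r^2\Delta_gr^{-1},\qquad \mathcal A_0=r^{-1}\Big(S^2-S+\sum_i\Omega_i^2\Big).$$
Then $\mathcal A-\mathcal A_0=r^{-1}\mathcal O(h)Y^{\le2}$. Identity (6) becomes
$$\mu\mathcal Q=\mu\mathcal A-2rL\partial_u-\theta\partial_u,\qquad \theta=\xi+2-2Lr-2rL\lambda=\xi+\mathcal O(\mathsf d,\Phi,\Psi).$$

The fields $Y$ commute with $\partial_u$. Also $[S,\mathcal A_0]=-\mathcal A_0$ and $[\Omega,\mathcal A_0]=0$. Therefore
$$\mathcal QZ=(Z+\lambda_Z)\mathcal Q+\mathbf 1_{Z=S}\,\mathcal A_0+\mathcal C_Z,\qquad \lambda_Y=Y\lambda,\quad\lambda_T=0.$$
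Here, with $E_Y=[Y,rL]=\mathcal O(\mathsf d,Y\pi)Y$,
$$\mathcal C_Y=-(Y\lambda)\mathcal A-[Y,\mathcal A-\mathcal A_0]+2E_YT+(2E_Y\lambda+Y\theta)T.$$
By (5),
$$\mathcal C_T=-r^2(Tg^{ab})\partial_a\partial_br^{-1}=\mathcal O(\Phi,\Psi)\cdot\big(T^2,\ r^{-1}Y^{\le1}T,\ r^{-1}(Y\pi)T,\ r^{-2}Y^{\le2}\big).$$

Let $\hat Z=Z+\lambda_Z$. Iterating, we obtain
$$\mathcal Q\psi_J=\hat Z^J(r^2F)+\sum_{Z^J=Z^{J_1}ZZ^{J_2}}\hat Z^{J_1}\big(\mathbf 1_{Z=S}\,\mathcal A_0+\mathcal C_Z\big)\psi_{J_2}.$$
The linear terms are $Z^J(r^2f)$ and the $j$ terms $Z^{J_1}\mathcal A_0\psi_{J_2}$. All other terms are products of total order at most $n+1$. Up to bounded coefficients, those with a factor of order $n$ are:

* $\mathcal O(\mathsf d,Y\pi,\Phi,\Psi)$ times a solution factor of order $n$;
* $Y\lambda\cdot Z^{n+1}\phi$;
* a factor of order $n$ times $\Phi$, $Y^{\le2}\phi$ or $r^2F$;
* $Z^n\mathsf d\cdot(Y\Phi,\ \Phi\,Y\lambda)$.

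By (16), the first two satisfy (i). The last two satisfy (ii), except when their solution factor has order $n$, in which case they are among the first two. In the second and fourth, the loss $r^\delta$ in (16) is paid for by the weight $r^\delta$ in $\mathsf s_n$ and $\mathsf g_n$.

Next consider reordering a word of length $n+1$ applied to $\psi$. Exchanging $T$ and $Y$ produces products $Z^iY\lambda\cdot\psi_{J''}$, with $T\in J''$ and total order $n$. These are $O(\mathrm{Err}_n)$, because the only one with a factor of order $n$ is $Z^n\lambda\cdot\Phi$. Exchanging two $Y$'s produces at most a shorter word. Hence
$$Z^{J_1}\mathcal A_0\psi_{J_2}=r^{-1}S\psi_J+r^{-1}\sum_i\Omega_iZ^{J_1}\Omega_iZ^{J_2}\psi+O(\mathsf s_{n-1}+\mathrm{Err}_n).$$
Finally, $(r^{-1}S-L)\psi_J=O(\eta\mathsf e\,\mathsf s_n)$.

(c) For $r\ge3$, move one $T$ to the front of each word that contains one, using the reordering just described. Words without $T$ are bounded directly.

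For $r\le3$, expand $Z^{n+1}\phi$ using $D=\partial+pT$. The terms in which no derivative falls on $\pi$ are $O(|\partial^{\le n+1}\phi|)$. The others are products of total order at most $n$. Among them only $Z^n\pi\cdot\partial\phi$ has a factor of order $n$, and it satisfies (ii). ∎

## 7. Proof of the theorem

### The energy bound

Let $\mathcal E$ be the sum of $\mathcal S$ and of all the norms
$$\mathcal N_{\alpha_{|I|}}(\partial^I\phi)\quad(|I|\le N),\qquad \mathcal N_{\alpha_{|J|}}(\zeta\psi_J/r)\quad(|J|\le N-1).$$
It is finite because $M_V$ is compact. In each application of Lemma 3, the data and the source $f$ contribute $O(\epsilon)$, by (H2), (H3) and (17).

First apply Lemma 3 to $\partial^I\phi$ with $j=0$. For $r\le1$, Leibniz's rule gives
$$|P\partial^I\phi|\lesssim|\partial^If|+\eta|\partial^{\le|I|+1}\phi|.$$
For $r\ge1$, use Lemma 5(a) and (20). So all the rectangular norms, and hence $[\mathsf s_N]_{a_N}$, are $O(\epsilon+\eta\mathcal E)$.

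Next apply Lemma 3 to $\zeta\psi_J/r$. Use induction on $n=|J|$ and, for fixed $n$, on the number $j$ of letters $S$.

* The sum in Lemma 5(b) goes into $G_2$. It is controlled by the case $j-1$.
* The other terms of Lemma 5(b) go into $G_1$. They are controlled by the case $n-1$, together with (17) and (20).
* The cutoff errors are $O(\mathsf s_n)$ and are supported in $2\le r\le3$. Lemma 5(c) and the rectangular norms control them.

Once every $j$ has been treated, Lemma 5(c) bounds $[\mathsf s_n]_{a_n}$, which completes step $n$. We conclude that $\mathcal E\lesssim\epsilon+\eta\mathcal E$. Therefore
$$\mathcal E\lesssim\epsilon.\tag{21}$$

### Closing the bootstrap

The fluxes in (21) give (B1) with $C\epsilon$ in place of $\eta$. Estimate (18) does the same for (B3).

For (B2) with $r\le6$, apply (18) to $\partial^{\le N}\phi$ and use Sobolev's inequality on $S^2$. Then convert to $Z$ derivatives, using $|\pi|_{N-3}\lesssim1$.

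For $r\ge6$, use the embedding $H^2\subset L^\infty$ on $\Sigma_u\cap\{r/2\le r'\le r\}$, in the variables $(\log r',\omega)$. The fluxes control $D\psi_J$ for $|J|\le N-1$, and (18) controls the undifferentiated terms. So
$$|\phi|_{N-2}\lesssim\epsilon r^{-1/2+\alpha_N}\tau^{-q/2}.$$

Choose $C_0$ large and then $\epsilon$ small. Then (B1)–(B3) hold with $\eta/2$ in place of $\eta$.

### Existence and uniqueness

We use the classical local theorem [14, Chapter 2]. A quasilinear symmetric hyperbolic system in three space dimensions, with smooth coefficients and smooth data, has a unique smooth local solution. The time of existence is controlled by the $H^3$ norm of the data and the hyperbolicity constants. By finite propagation speed, this statement localises.

Equation (1) and the differentiated eikonal equation form such a system for $(\phi,\partial\phi,u,\partial u)$. Near $\{r\le1\}$, equation (1) does not involve $u$. There we solve for $\phi$ first, and obtain $u$ by characteristics from the cylinder $r=1$.

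At the initial cone we use Rendall's reduction [16]. Extend the data smoothly. Add to the equations the residual of this extension, restricted to the past side of the cone. This added term is smooth, because the residual vanishes to infinite order on the cone. We now have an ordinary Cauchy problem. By uniqueness, its solution equals the extension on the past side, and so it attains the data.

This gives a solution on $M_V$ for small $V$. It satisfies (B1)–(B3) by (H3) and continuity, if $C_0$ is large. Let $V_*$ be the supremum of the values of $V$ for which such a solution exists, and suppose that $V_*<\infty$.

Lemma 2 and the bootstrap bounds control $\phi$ in $C^5$, and $u$ in $C^5$ on $r\ge1$, uniformly for $V<V_*$. The top of $M_V$ is uniformly spacelike. Near $r=1$ it is the maximum of two smooth graphs over $x$, so each graph continues beneath the other. We may therefore restart from these graphs for a time independent of $V$.

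The solution thus extends beyond $V_*$. The improved bootstrap bounds persist there by continuity, which is a contradiction. Hence $V_*=\infty$.

Since $\partial_ut=\mu\ge\rho^{-C\eta}$, the regions $M_V$ exhaust the future of $\Sigma_0$. Uniqueness follows from local uniqueness. Lemma 2 and (B1)–(B2) give (2). The bounds (B1)–(B3) and Sobolev's inequality give (3). Finally, (21) and Hardy's inequality give (4). ∎

## References

1. S. Alinhac, *An example of blowup at infinity for a quasilinear wave equation*, Astérisque 284 (2003).
2. F. Asakura, *Existence of a global solution to a semi-linear wave equation with slowly decreasing initial data in three space dimensions*, Comm. PDE 11 (1986).
3. D. Christodoulou, *The Formation of Shocks in 3-Dimensional Fluids*, EMS, 2007.
4. M. Dafermos and I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, XVIth International Congress on Mathematical Physics, 2010.
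5. S. Ghanem, *Dispersive estimates for a system of tensorial quasilinear wave equations satisfying the weak-null condition*, arXiv:2603.01939.
6. L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.
7. S. Katayama, T. Matoba and H. Sunagawa, *Semilinear hyperbolic systems violating the null condition*, arXiv:1206.0066.
8. J. Keir, *The weak null condition and global existence using the p-weighted energy method*, arXiv:1808.09982.
9. J. Keir, *Global existence for systems of nonlinear wave equations with bounded, stable asymptotic systems*, arXiv:1906.01649.
10. S. Klainerman and I. Rodnianski, *Improved local well-posedness for quasilinear wave equations in dimension three*, Duke Math. J. 117 (2003).
11. H. Lindblad, *Global solutions of quasilinear wave equations*, Amer. J. Math. 130 (2008).
12. H. Lindblad and I. Rodnianski, *The weak null condition for Einstein's equations*, C. R. Math. Acad. Sci. Paris 336 (2003).
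13. J. Luk, S.-J. Oh and C. Warnick, *Stability of the Minkowski spacetime in Newman–Unti gauge*, arXiv:2606.31090.
14. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
15. G. Moschidis, *The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications*, Ann. PDE 2 (2016).
16. A. Rendall, *Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations*, Proc. Roy. Soc. London A 427 (1990).
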